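# Fission of nonlinear-Schrödinger breathers above a hard floor: exact velocities and long-lived hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $n$-soliton (breather) of the nonlinear Schrödinger equation launched at distance $z_0$ from a hard floor. The amplitudes and velocities of its fragments are found exactly, as the real and imaginary parts of the eigenvalues of an $n\times n$ tridiagonal matrix. It follows that, without gravity, the 2-soliton is destroyed at every $z_0>0$: the critical distance previously inferred from simulations does not exist. For any $n$, all fragments have different velocities, except possibly at finitely many $z_0$. Fission at large $z_0$ persists under arbitrary small real perturbations of the input. With weak gravity of strength $G$, the model is nonintegrable. We prove that each fragment then hops along parabolas, its amplitude and rebound speed changing by $O(G)$ per hop, up to times of order $G^{-2}$.

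## I. Introduction

The self-focusing nonlinear Schrödinger (NLS) equation turns the input $n\,\mathrm{sech}\,z$, with integer $n$, into a breather composed of fundamental solitons with amplitudes $1,3,\dots,2n-1$ [1]. These constituents stay together only because their velocities coincide, so weak perturbations can separate them. Breathers have been created in Bose–Einstein condensates [2]. Their fission by narrow barriers has been simulated [3], and was recently observed in a two-component Bose gas [4].

Malomed, Rosanov and Fedorov [5] considered a breather above a reflecting floor in a gravity field:

$$
i\psi_t=-\tfrac12\psi_{zz}-|\psi|^2\psi+Gz\psi,\qquad z>0,\qquad \psi(0,t)=0. \tag{1}
$$

This equation conserves the norm $M=\int_0^\infty|\psi|^2dz$. The input is

$$
\psi(z,0)=n\,\mathrm{sech}(z-z_0),\qquad z>0, \tag{2}
$$

with $n=2$ in Ref. [5]. We have scaled its width to one. For width $1/\eta_0$, replace $z_0$ by $\eta_0z_0$ and $G$ by $G/\eta_0^3$, and multiply amplitudes and velocities by $\eta_0$.

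An energy estimate in Ref. [5] suggested that the floor gives the constituents different, exponentially small velocities. However, simulations at $G=0$ indicated that the breather splits only below a critical distance, $5.194$ for $\eta_0=1.504$, and survives beyond it. At $G>0$ they showed "co-hopping" pairs of solitons.

Several ingredients of the problem are known. The floor alone is treated by odd extension, which pairs each soliton with a mirror image [6,7]. Gravity alone is treated by a time-dependent spectral parameter [8]. Spectra of truncated multisolitons were studied in Refs. [9,10], and the tunneling splitting of eigenvalues of two-pulse potentials in Refs. [11,12]. A single bouncing soliton was analyzed approximately in Refs. [13,14]. The rigorous long-time results of Refs. [15,16] concern one soliton in a smooth potential.

Here we solve the spectral problem for input (2) at all $n$ and $z_0$, and disprove the existence of the critical distance. We then prove that co-hopping persists over a number of hops of order $1/G$. No simulations are used.

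The spectrum is obtained in Section II. The motion of the fragments, without and with gravity, is derived in Section III. Section IV summarizes the results and their limits.

## II. Analytical results for the spectrum

Below, $C$ and $\gamma$ denote positive constants, and $x\asymp y$ means $\gamma|y|\le|x|\le C|y|$. Norms of functions are taken in $L^2(0,\infty)$.

### A. The scattering problem

We write the Zakharov–Shabat system [17] as

$$
f_1'=\tfrac{\lambda}{2}f_1+\psi f_2,\qquad f_2'=-\tfrac{\lambda}{2}f_2-\bar\psi f_1,\qquad \lambda=\eta+iV,\quad\eta>0. \tag{3}
$$

In this convention a soliton has amplitude $\eta$, velocity $V$ and norm $2\eta$. The Jost solution $f=e^{-\lambda z/2}\mu$ is defined by

$$
\mu_1(z)=-\int_z^\infty e^{-\lambda(y-z)}\psi\mu_2\,dy,\qquad \mu_2(z)=1+\int_z^\infty\bar\psi\mu_1\,dy. \tag{4}
$$

The Volterra series for (4) converges for every $\psi\in L^2$. Its sum is analytic in $\lambda$ and smooth in $\psi$. It is Lipschitz on bounded sets of $L^2$, uniformly for $\eta$ bounded away from zero. Equation (3) gives

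$$
(\ln|f|)'=\tfrac12\eta\nu,\qquad \nu=\frac{|f_1|^2-|f_2|^2}{|f|^2}\in[-1,1], \tag{5}
$$

so $0<|f(z)|\le e^{-\eta z/2}$. Let $F(\lambda)$ be the value of $f$ at the floor. Then $|F|\le1$, and Cauchy's estimates give $|F_\lambda|\le1/\eta$ and $|F_{\lambda\lambda}|\le2/\eta^2$.

The mirror image is represented by a vector $g$ obeying the same bounds:

$$
g(\lambda)=\Big(\overline{F_2(\bar\lambda)},\,-\overline{F_1(\bar\lambda)}\Big),\qquad a(\lambda)=\det(g,F). \tag{6}
$$

Here $a$ is the inverse transmission coefficient of the odd extension of $\psi$. It satisfies $|a(\lambda)|\le|F(\lambda)||F(\bar\lambda)|\le1$. For real $\lambda$ one has $a=|F|^2>0$, so its zeros are nonreal. They form conjugate pairs, corresponding to a soliton and its image [7]. For real $\lambda\to+\infty$, Eq. (4) gives $F_1=o(\lambda^{-1/2})$ and $F_2=1-M/\lambda+o(1/\lambda)$. Hence $a=1-2M/\lambda+o(1/\lambda)$.

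We also define

$$
P=\det(g,F_\lambda),\qquad Q=\det(g_\lambda,F),\qquad W=\det(F,F_\lambda)=\int_0^\infty f_1f_2\,dz. \tag{7}
$$

The last equality follows from $\det(f,f_\lambda)'=-f_1f_2$. Note that $a_\lambda=P+Q$ and $|W|\le|F|/\eta$.

At a zero of $a$ we have $F=bg$ for some $b\neq0$, and therefore $W=bP$. At the conjugate zero, $b$ is replaced by $-1/\bar b$. For real $\psi$ one has $g=(F_2,-F_1)$, which gives $P=Q$ and $|b|=1$.

The first of two auxiliary facts is Julia's lemma, applied to $a$.

**Lemma 1.** Let $\lambda_j=\eta_j+iV_j$, $j=1,\dots,J$, be distinct zeros of $a$ with $V_j>0$. Put $M_r=M-2\sum_j\eta_j$. Then $M_r\ge0$, and

$$
a=S\prod_j\frac{(\lambda-\lambda_j)(\lambda-\bar\lambda_j)}{(\lambda+\bar\lambda_j)(\lambda+\lambda_j)},\qquad \frac{\eta-M_r}{\eta+M_r}\le|S(\lambda)|\le1. \tag{8}
$$

*Proof.* Dividing by Blaschke factors preserves the bound $|S|\le1$. Also $S=1-2M_r/\lambda+o(1/\lambda)$ for real $\lambda\to+\infty$. If $S\equiv1$, then $M_r=0$. Otherwise $H=(1+S)/(1-S)$ has positive real part. Its Herglotz representation gives $M_r>0$ and $\mathrm{Re}\,H\ge\eta/M_r$. Finally, $|S|\ge(\mathrm{Re}\,H-1)/(\mathrm{Re}\,H+1)$. ∎

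The second fact converts spectral information into the shape of the field. We say that $\lambda$, which need not be a zero of $a$, *locates a soliton at* $X$ if

$$
|F(\lambda)|\asymp|W(\lambda)|\asymp e^{-\eta X}. \tag{9}
$$

**Lemma 2.** Let $\lambda_1,\dots,\lambda_J$ locate solitons at $X_1,\dots,X_J\ge0$. Let $\Delta$ be the smallest of the heights $X_j$ and of their mutual distances. Then

$$
\int_{|z-X_j|<R}|\psi|^2dz\ge2\eta_j-\frac CR\qquad(1\le R\le X_j), \tag{10}
$$

$$
\Big\|\psi-\sum_j\Phi_j\Big\|\le11\,\Big|M-2\sum_j\eta_j\Big|^{1/2}+\frac{C}{\sqrt{1+\Delta}}. \tag{11}
$$

Here $\Phi_j=\eta_j\,\mathrm{sech}\big(\eta_j(z-z_j)\big)e^{iV_jz+i\theta_j}$, with some phase $\theta_j$ and $|z_j-X_j|\le C$. The constant $C$ depends only on $J$, $M$, upper and lower bounds for the $\eta_j$, and the constants in (9).

*Proof.* Bounded values of $R$ and $\Delta$ are covered by enlarging $C$. Drop the index $j$, and shift $X$ by $O(1)$ so that $|F|=e^{-\eta X}$. Write $|f(X)|=e^{-\eta X/2-d}$, where $d\ge0$. By (5),

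$$
|f(z)|^2\le e^{-\eta X}\min\big\{e^{-\eta|z-X|},\,e^{-2d+\eta|z-X|}\big\}.
$$

Equation (7) then gives $|W|\le2e^{-\eta X-d}/\eta$, so $d\le C$ by (9). Integrating (5),

$$
\int_0^X(1-\nu)\,dz=\int_X^\infty(1+\nu)\,dz=2d/\eta. \tag{12}
$$

Thus there are points $z_-\in[X-R,X-R/2]$ and $z_+\in[X+R/2,X+R]$ at which $1-\nu(z_-)\le C/R$ and $1+\nu(z_+)\le C/R$. Moreover, $\nu$ vanishes at a point $z_*=X+O(1)$.

We now use the standard Darboux transformation that removes a soliton (see, e.g., Ref. [18]). Equation (3) gives

$$
\tilde\psi=\psi+2\eta\,\frac{f_1\bar f_2}{|f|^2},\qquad|\tilde\psi|^2=|\psi|^2+\eta\nu'. \tag{13}
$$

Let $\epsilon$ be the $L^2$ norm of $\tilde\psi$ on $I=[z_-,z_+]$. Then $\int_I|\psi|^2\ge2\eta-C/R+\epsilon^2$, which proves (10).

The ratio $w=f_1/f_2$ obeys $w'=-\bar\lambda w+\tilde\psi+\overline{\tilde\psi}w^2$, with $|w(z_*)|=1$. Put

$$
w_0=w(z_*)e^{-\bar\lambda(z-z_*)},\qquad\Phi=-\frac{2\eta w_0}{1+|w_0|^2}.
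$$

This $\Phi$ is a soliton of the stated form. Suppose that $25\epsilon^2<2\eta$. For $z>z_*$, and as long as $|w|\le2$, Duhamel's formula gives $|w-w_0|\le5\epsilon/\sqrt{2\eta}<1$. Hence $|w|<2$ up to $z_+$. By Young's inequality, the $L^2$ norm of $w-w_0$ there is at most $5/\eta$ times that of $\tilde\psi$. The same argument applies to $1/w$ for $z<z_*$.

The map $w\mapsto w/(1+|w|^2)$ is 1-Lipschitz, so $\|\psi-\Phi\|_{L^2(I)}\le11\epsilon$. If instead $25\epsilon^2\ge2\eta$, this bound follows from $\|\psi-\Phi\|_{L^2(I)}\le\epsilon+2\sqrt{2\eta}$.

Finally, take $R=\Delta/3$, so that the intervals $I_j$ are disjoint. The sum of all $\epsilon_j^2$ and of $\int|\psi|^2$ outside the intervals is at most $M-2\sum\eta_j+C/R$. The tail of $\Phi_j$ outside $I_j$ is exponentially small in $R$. This proves (11). ∎

### B. The exact spectrum of the $n$-soliton input

Put $c=\tanh z_0$, $s=\mathrm{sech}\,z_0$ and $\beta_k=s\sqrt{n^2-k^2}$. Define the $n\times n$ tridiagonal matrix $A$ by

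$$
A_{kk}=(2k-1)c+ins\,\delta_{k1},\qquad A_{k,k+1}=A_{k+1,k}=\beta_k. \tag{14}
$$

**Result 1.** For input (2),

$$
a(\lambda)=\frac{\det(\lambda-A)\det(\lambda-\bar A)}{\Lambda^2},\qquad\Lambda=\prod_{k=1}^n(\lambda+2k-1). \tag{15}
$$

All eigenvalues $\lambda_j=\eta_j+iV_j$ of $A$ have $V_j>0$. The outgoing solitons therefore correspond exactly to the eigenvalues with $\eta_j>0$.

*Proof.* Temporarily let $c=\tanh(z_0-z)$ and $s=\mathrm{sech}(z_0-z)$, so that $c'=-s^2$ and $s'=cs$. Define polynomials in $\lambda$ by $D_{n+1}=0$, $D_n=1$ and

$$
D_{k-1}=[\lambda-(2k-1)c]D_k-\beta_k^2D_{k+1}.
$$

We claim that $D_k'=\beta_k^2D_{k+1}$. This holds for $k=n$. By downward induction,

$$
\begin{aligned}
D_{k-1}'&=(2k-1)s^2D_k+\beta_k^2\big\{[\lambda-(2k+1)c]D_{k+1}-\beta_{k+1}^2D_{k+2}\big\}\\
&=\big[(2k-1)s^2+\beta_k^2\big]D_k=\beta_{k-1}^2D_k .
\end{aligned}
$$

In particular, $D_0'=n^2s^2D_1$ and $D_1'=(\lambda-c)D_1-D_0$. These two relations say that $f=e^{-\lambda z/2}(-nsD_1,\,D_0)/\Lambda$ solves (3). It is the Jost solution, because $D_0\to\Lambda$ and $s\to0$ as $z\to\infty$.

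At $z=0$, expansion of the determinant along its first row gives $\det(\lambda-A)=D_0-insD_1$. Since $a=(F_2+iF_1)(F_2-iF_1)$ for real inputs, Eq. (15) follows.

An eigenvector $u$ of $A$ has $u_1\ne0$, as all off-diagonal entries $\beta_k$ are nonzero. The imaginary part of $u^\dagger Au=\lambda|u|^2$ reads $V|u|^2=ns|u_1|^2$, so $V>0$. ∎

The traces of $A$ and $A^2$ yield the sum rules

$$
\sum_jV_j=ns,\qquad\sum_j\eta_j=n^2c,\qquad\sum_j\eta_jV_j=ncs. \tag{16}
$$

Suppose all $n$ solitons are present. Since $M=n^2(1+c)$, the norm left for radiation is exactly $M_r=n^2(1-c)$. The center of mass of the solitons moves with velocity $s/n$, while their unweighted mean velocity is $s$. Thus, **for no $n\ge2$ and no $z_0>0$ do the $n$ constituents move together.** More detailed information is as follows.

**Result 2.**

(i) For $n=2$ and every $z_0>0$,

$$
\eta_{1,2}=2c\mp\xi,\qquad V_{1,2}=s\Big(1\pm\frac c\xi\Big),\qquad\xi^2=\frac{1+s^2+\sqrt{1+6s^2-3s^4}}2, \tag{17}
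$$

with $\xi>0$. If $s^2<4/7$, there are two solitons, with $V_1>V_2>0$. If $s^2\ge4/7$, there is only one.

(ii) If $\sinh z_0\ge3n$, there are $n$ solitons. They satisfy $0<\eta_1<\dots<\eta_n$, $M_r<\eta_1$ and $V_{j+1}<V_j/7$. As $z_0\to\infty$,

$$
\eta_j\to2j-1,\qquad V_j=\frac{2\,(n+j-1)!}{(n-j)!\,[(j-1)!]^2}\,e^{-(2j-1)z_0}\,[1+o(1)]. \tag{18}
$$

(iii) For each $n$, all the $V_j$ are distinct, except for at most finitely many $z_0>0$. No rational $z_0$ is exceptional.

*Proof.* (i) The eigenvalues are $2c+is\mp\sqrt{1+s^2-2ics}$. Writing the root as $\xi-ics/\xi$ gives $\xi^2-c^2s^2/\xi^2=1+s^2$, and hence (17). The left side of this equation increases with $\xi$. So $\xi<2c$ is equivalent to $4c^2-s^2/4>1+s^2$, that is, to $s^2<4/7$.

(ii) Now $\beta_k\le\beta_0=ns\le c/3$. By Gershgorin's theorem, each of the disjoint discs $|\lambda-(2j-1)c|\le2\beta_0$ contains one eigenvalue $\lambda_j$. This orders the amplitudes and gives $\eta_1\ge c/3>1/9\ge M_r$.

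Normalize the eigenvector of $\lambda_j$ by $u_1=1$, and set $u_0=i$. Then

$$
\beta_ku_{k+1}=[\lambda_j-(2k-1)c]u_k-\beta_{k-1}u_{k-1}.
$$

Induction upward from $k=1$ gives

$$
\Big|\,\beta_k|u_{k+1}/u_k|-2(j-k)c\,\Big|\le3\beta_0\le c\qquad(k<j),
$$

so $|u_{k+1}|\ge3|u_k|$ in this range. Induction downward from $k=n$, where $\beta_n=0$, gives $|u_{k-1}|\ge3|u_k|$ for $k>j$. Hence $|u_j|^2\le|u|^2\le\frac54|u_j|^2$.

For $k<j$, the displayed bound shows that $|u_{k+1}/u_k|$ is at least as large for $\lambda_{j+1}$ as for $\lambda_j$. For $\lambda_{j+1}$ there is one more such ratio, and it is at least 3. Since $V=\beta_0/|u|^2$, we obtain $V_{j+1}\le\frac5{36}V_j$.

As $z_0\to\infty$, the same bounds give $|u|/|u_j|\to1$ and $V_j\sim\beta_0\prod_{k<j}\beta_k^2/[2(j-k)]^2$. This is (18).

(iii) Consider

$$
\Pi=\prod_{j\ne k,\ l\ne m}(\lambda_j-\lambda_k-\bar\lambda_l+\bar\lambda_m).
$$

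It vanishes whenever two velocities coincide. It is symmetric in the eigenvalues of $A$, and separately in those of $\bar A$. It is therefore a rational function of $e^{z_0}$ with coefficients in $\mathbb Q(i)$.

For large $z_0$, the real part of a factor can vanish only if $j-k=l-m$. Its imaginary part, $(V_j-V_k)+(V_l-V_m)$, is then nonzero by (ii). Hence $\Pi\not\equiv0$. So $\Pi$ has finitely many zeros, and $e^{z_0}$ is algebraic at each. By Lindemann's theorem, such a $z_0>0$ is not rational. ∎

### C. Perturbed inputs

Input (2) has a small jump at the floor. One may prefer to smooth it, or to subtract the image $n\,\mathrm{sech}(z+z_0)$, as in the analytical part of Ref. [5]. The next result shows that neither choice saves a distant breather.

**Result 3.** For each $n$ there are $\delta>0$ and $Z$ with the following property. If $z_0\ge Z$, then every *real* input within $L^2$ distance $\delta$ of (2) has simple zeros $\lambda_j$ with $|\lambda_j-(2j-1)|<1/10$, $j=1,\dots,n$. They satisfy $M_r\le1/2$ and

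$$
V_j\asymp e^{-\eta_jz_0},\qquad V_1>\dots>V_n>0, \tag{19}
$$

with constants depending only on $n$.

*Proof.* As $z_0\to\infty$, expression (15) tends to $\prod_j[(\lambda-2j+1)/(\lambda+2j-1)]^2$, and $M\to2n^2$. Fix a small $\rho$. For small $\delta$ and large $Z$, Rouché's theorem gives exactly two zeros in each disc $|\lambda-(2j-1)|<\rho$. They are nonreal, hence conjugate and simple. Also $M_r\le1/2$ if $\rho$ and $\delta$ are small enough.

Lemma 1 now gives $|a_\lambda(\lambda_j)|\asymp V_j$ and $|F(\eta_j)|^2=a(\eta_j)\le CV_j^2$. The second bound implies $|F(\lambda_j)|\le CV_j$. Since the input is real, the first implies $|W(\lambda_j)|=|a_\lambda|/2\asymp V_j$. Together with $|W|\le|F|/\eta$, this shows that $\lambda_j$ locates a soliton at $X=-\eta_j^{-1}\ln V_j$, with constants independent of $\rho$.

Choose $R$ so that the right side of (10) exceeds 1. Then choose $\rho$ so small that $X\ge R$. Outside a fixed neighborhood of $z_0$, the integral of $|\psi|^2$ is less than 1. Therefore $X=z_0+O(1)$, which is the first part of (19). The ordering follows for large $Z$, because $\eta_{j+1}-\eta_j>1$. ∎

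## III. Dynamical results

Call an input *regular* if $\psi\in H^2$, $\psi(0)=0$ and $z\psi\in L^2$. The standard semigroup argument, with the $H^1$ bound supplied by energy conservation, gives a global solution of (1) for such inputs. It is continuous in the domain of $-\frac12\partial_z^2+Gz$ and is $C^1$ in $L^2$.

On $z>0$, Eq. (1) is the compatibility condition [8] of (3) and

$$
(\partial_t-iG\partial_\lambda)f=\Big(B+\frac{i\lambda^2}4\Big)f,\qquad
B=\frac i2\begin{pmatrix}\frac{\lambda^2}2+|\psi|^2-Gz&\psi_z+\lambda\psi\\ \bar\psi_z-\lambda\bar\psi&-\frac{\lambda^2}2-|\psi|^2+Gz\end{pmatrix}.
$$

The Jost solution satisfies this equation. Indeed, the difference of the two sides solves (3), and it is $o(e^{-\eta z/2})$ by (4). By (5), such a solution vanishes identically.

Let $K$ be the value of $B$ at the floor. It is traceless, and its off-diagonal part is anti-Hermitian. Using (6), we get

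$$
F_t=iGF_\lambda+\Big(K+\frac{i\lambda^2}4\Big)F,\qquad g_t=-iGg_\lambda+\Big(K-\frac{i\lambda^2}4\Big)g. \tag{20}
$$

The unknown boundary slope $\psi_z(0,t)$, which enters $K$, cancels from the following exact consequences of (20). First, along any line $\lambda=\text{const}-iGt$,

$$
\frac{d|F|^2}{dt}=-2\eta V|F_1|^2,\qquad\frac{dW}{dt}=\frac{i\lambda^2}2W-i\lambda F_1F_2. \tag{21}
$$

Second, $a_t=iG(P-Q)$. A simple zero of $a$ therefore moves according to

$$
\dot\lambda=-iG+\frac{2iGQ}{a_\lambda}=iG-\frac{2iGP}{a_\lambda},\qquad
\Big(\dot b-\frac{i\lambda^2}2b\Big)g=\frac{2iG}{a_\lambda}\,(QF_\lambda+bPg_\lambda), \tag{22}
$$

where the last relation comes from differentiating $F=bg$. These are analogs, for Eq. (1), of the evolution equations of soliton perturbation theory [19].

Define $Y$ by $|b|=e^{-\eta Y}$. At a zero,

$$
|Q|\le|b||g|/\eta,\qquad|P|\le|g|/\eta,\qquad|g|\le\min(1,1/|b|).
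$$

Hence, as long as $\eta\asymp1$ and $|a_\lambda|\ge\gamma$, Eq. (22) gives

$$
\dot\lambda=-iG\,\mathrm{sgn}\,Y+O\big(Ge^{-\eta|Y|}\big),\qquad\dot Y=V+O(G). \tag{23}
$$

Under the same conditions, if $Y$ exceeds a large constant, then $|P|=|a_\lambda-Q|\asymp1$. This gives $|W|\asymp|b|$, while $\eta|W|\le|F|\le|b|$. Thus **$\lambda$ locates a soliton at $Y$**. For large negative $Y$, the conjugate zero $\bar\lambda$ locates one at $|Y|$. For bounded $|Y|$, estimates (10) and (11) are trivial.

### A. Zero-gravity case

At $G=0$, Eq. (1) is globally well posed in $L^2$, by odd extension and Ref. [20]. The solution depends continuously on the input.

**Result 4.** Let $G=0$, and let a real $L^2$ input have simple zeros $\lambda_j=\eta_j+iV_j$ with $V_j>0$. Then (10) and (11) hold for all $t\ge0$, with $X_j=V_jt$ and a time-independent constant $C$.

*Proof.* For regular inputs, $a$ is conserved and (22) gives $b(t)=b(0)e^{i\lambda^2t/2}$. Both statements pass to $L^2$ limits, because $F$ and $g$ depend continuously on $\psi$ and the zeros are simple. Since $|b(0)|=1$, we have $Y_j=V_jt$. Lemma 2 applies. ∎

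When the velocities are distinct, $\Delta$ grows linearly in time. Each ray $z=V_jt$ then carries at least the full norm $2\eta_j$ of its soliton. The remainder in (11) is asymptotically at most $11\sqrt{M_r}$. Unlike the asymptotic theorem of Ref. [21], this argument needs neither an $H^1$ input nor an assumption on the continuous spectrum.

For the 2-soliton (2) with $s^2<4/7$, the fragments separate with relative velocity $2cs/\xi>0$. At large distances,

$$
V_1\simeq4e^{-z_0},\qquad V_2\simeq12e^{-3z_0},\qquad M_r\simeq8e^{-2z_0}.
$$

There is thus no critical distance. At the threshold reported in Ref. [5], and in the units of that work, Eq. (17) gives $V_1\approx2.4\times10^{-3}$ and $V_2\approx1.2\times10^{-9}$. A weak attraction caused by discretization might bind such slow fragments, but we have not tested this explanation.

### B. Co-hopping solitons in the presence of gravity

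For $G>0$, the function $a$ is no longer conserved. Over one hop, of duration $\sim1/G$, its zeros move by $O(1)$. Nevertheless, the solitons keep their identity over many hops.

**Result 5.** Let a real regular input have zeros $\eta_j^0+iV_j^0$, $j=1,\dots,J$, with

$$
V_j^0>0,\qquad M-2\sum_j\eta_j^0<\eta_1^0<\dots<\eta_J^0 .
$$

There are $G_0,\gamma,C>0$, depending only on these zeros and $M$, for which the following holds when $0<G<G_0$ and $0\le t\le\gamma G^{-2}$. Each soliton has rebound times $0=t_0<t_1<\dots$ and a path $X_j(t)$, with

$$
\Big|\frac G2(t_{k+1}-t_k)-V_j^0\Big|\le CG(k+1),\qquad
X_j(t)=\frac G2(t-t_k)(t_{k+1}-t)\ \text{ on }[t_k,t_{k+1}]. \tag{24}
$$

Estimates (10) and (11) hold along these paths, with amplitudes $\eta_j^0+O(G+G^2t)$.

*Proof.* Fix a small $\sigma>0$, depending only on the data. Consider the maximal time interval on which the continued zeros $\lambda_j(t)$, with $V_j(t)>0$, satisfy $|\eta_j(t)-\eta_j^0|\le\sigma$ and $V_j(t)\le2V_j^0$.

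On this interval $M_r(t)\le\eta_1^0-3\sigma$. For $|\mathrm{Re}\,\lambda-\eta_j^0|\le2\sigma$ and $|\mathrm{Im}\,\lambda|\le3V_j^0$, Lemma 1 then gives

$$
|a(\lambda,t)|\asymp|\lambda-\lambda_j(t)|\,|\lambda-\bar\lambda_j(t)|. \tag{25}
$$

The zeros cannot reach the real axis, so they stay simple and differentiable. Moreover, $|a_\lambda(\lambda_j)|\asymp V_j(t)$.

Drop the index $j$ and set $v=V^0/4$. Equation (23) is valid while $V\ge v/2$. It fails near the top of a hop, where the zero approaches its conjugate, so we divide the hop into three stages. Suppose that at time $t_k$ we have $Y=0$ and $V=U$, with $|U-V^0|\le\sigma$. This is true at $t_0=0$, because the input is real.

*Ascent.* While $V\ge v/2$, we have $\dot Y\ge v/4$, and so $\int e^{-\eta|Y|}dt\le C$. By (23), $\eta$ changes by $O(G)$ and $V=U-G(t-t_k)+O(G)$. Hence $V$ reaches $v$ at a time $\tau=t_k+(U-v)/G+O(1)$. Until then,

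$$
Y=U(t-t_k)-\tfrac12G(t-t_k)^2+O(1). \tag{26}
$$

For small $\sigma$ and $G$ this gives $Y(\tau)=(U^2-v^2)/(2G)+O(1)\ge7v^2/G$.

*Top of the hop.* For $\tau\le t\le\tau'=\tau+2v/G$, we follow the line $\lambda^\circ=\lambda(\tau)-iG(t-\tau)$ instead of the zero. A circle marks quantities evaluated on this line. Put

$$
\eta=\eta(\tau),\qquad y(t)=\int_\tau^tV^\circ dt,\qquad E=e^{\eta v^2/(2G)},\qquad\kappa=|b(\tau)|.
$$

Then $1\le e^{\eta y}\le E$ and $\kappa\le E^{-14}$. Initially $|F^\circ|\le\kappa$ and $|W^\circ|\asymp\kappa$.

The first equation in (21) gives $|F^\circ|\le\kappa E$. The second then gives $|W^\circ|e^{\eta y}=|W^\circ(\tau)|+O(G^{-1}\kappa^2E^3)$. Therefore

$$
|W^\circ|\asymp\kappa e^{-\eta y},\qquad|F^\circ|^2\le CE^{-11}|W^\circ|. \tag{27}
$$

Since $|a(\lambda^\circ)|\le|F^\circ|$, Eq. (25) puts $\lambda(t)$ or $\bar\lambda(t)$ within $C|F^\circ|^{1/2}$ of $\lambda^\circ$. So the amplitude changes only by an exponentially small amount during this stage.

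Because $W_\lambda=\det(F,F_{\lambda\lambda})$, we also have

$$
F(\lambda)=O(|F^\circ|),\qquad W(\lambda)=W^\circ+O(|F^\circ|^2)\asymp W^\circ\qquad\text{if }|\lambda-\lambda^\circ|\le C|F^\circ|. \tag{28}
$$

At time $\tau'$ we have $V^\circ=-v$ and $y=0$. By (25), the conjugate zero $\bar\lambda(\tau')$ lies within $C|F^\circ|$ of $\lambda^\circ$. At this zero, (28) gives $Q=O(|F^\circ|)$, $|P|\asymp1$ and $|b|=|W/P|\asymp\kappa$. For the zero with positive velocity, this means

$$
Y(\tau')=-Y(\tau)+O(1),\qquad V(\tau')=v+O(G). \tag{29}
$$

It remains to locate the soliton during this stage. Take $\lambda=\lambda^\circ+r$, with a small fixed $r>0$. For small $G$, Eq. (25) and $|a(\lambda)|\le|F(\lambda)||F(\bar\lambda)|$ give

$$
\gamma r(r+|V^\circ|)\le\big(|F^\circ|+r|F_\lambda^\circ|+Cr^2\big)\big(|F^\circ|+C(r+|V^\circ|)\big).
$$

Choosing first $r$ and then $G$ small, we find that $|F_\lambda^\circ|$ is bounded below.

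Let $h$ minimize $|F^\circ+hF_\lambda^\circ|$. Then $|h|\le C|F^\circ|$, and the minimum equals $|W^\circ|/|F_\lambda^\circ|$. By (27) and (28), both $|F|$ and $|W|$ at $\lambda^\circ+h$ are comparable to $\kappa e^{-\eta y}$. So $\lambda^\circ+h$ locates a soliton at $Y(\tau)+y(t)$. This continues the parabola (26).

*Descent.* After $\tau'$, Eq. (23) applies again, now with $Y<0$. As during the ascent, $\eta$ changes by $O(G)$, and

$$
V=v+G(t-\tau')+O(G),\qquad Y=-Y(\tau)+v(t-\tau')+\tfrac12G(t-\tau')^2+O(1).
$$

The height $|Y|$ thus stays within $O(1)$ of the same parabola. It vanishes at a time $t_{k+1}=t_k+2U/G+O(1)$, and $V(t_{k+1})=U+O(G)$.

Each hop therefore changes the amplitude and rebound speed by $O(G)$, and lasts at least $V^0/G$. The same bound on the amplitude holds over any part of a hop. By time $t$, the accumulated changes are at most $C(G+G^2t)$, simultaneously for all $j$. For $t\le\gamma G^{-2}$ with small $\gamma$, they remain below $\sigma/2$. The interval considered at the start of the proof thus covers these times.

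This proves (24). Lemma 2 then gives (10) and (11). ∎

The hypotheses hold for every regular input covered by Result 3. They also hold for real regular inputs sufficiently close in $L^2$ to (2), whenever $\sinh z_0\ge3n$. For $n=2$ it is enough that $\tanh z_0\ge7/8$. Indeed, then $\xi<\sqrt{3-2c^2}<6c-4$, which is the condition $M_r<\eta_1$.

For $t\ll G^{-2}$, the ratio of the two hopping periods tends to $V_1^0/V_2^0$ as $G\to0$. For the spectrum (17) this ratio is

$$
\frac{V_1}{V_2}=\frac{\xi+c}{\xi-c}.
$$

It exceeds 1 and increases strictly with $z_0$, since $\xi$ decreases while $c$ increases. At large $z_0$ it behaves as $\frac13e^{2z_0}$. Hence no plateau of frequency locking survives in the weak-gravity limit.

This does not contradict the locked states found in Ref. [5]. Their parameters correspond to $V_2^2\ll G$, where Result 5 does not apply.

## IV. Conclusion

The fragments of an $n$-soliton near a hard floor are given exactly by the matrix (14). The floor destroys the 2-soliton at every distance, and the $n$ constituents of a higher-order soliton never move together. Beyond a sufficiently large distance, complete fission also occurs for all nearby real inputs. Under weak gravity, the fragments hop ballistically for times of order $G^{-2}$, even though they collide with each other and with a finite amount of radiation.

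Two questions remain open. For $n\ge3$ we have not excluded finitely many distances, with $\sinh z_0<3n$, at which some of the fragments share a velocity. It would also be interesting to treat the regime $V_2^2\lesssim G$, in which the heavy soliton stays near the floor and the locking reported in Ref. [5] takes place.

## References

[1] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).

[2] D. Luo *et al.*, Phys. Rev. Lett. **125**, 183902 (2020).

[3] O. V. Marchukov, B. A. Malomed, V. A. Yurovsky, M. Olshanii, V. Dunjko, and R. G. Hulet, arXiv:1904.10853.

[4] G. Brochier *et al.*, "Breathing and fission of magnetic multi-solitons," arXiv:2603.09357.

[5] B. A. Malomed, N. N. Rosanov, and S. V. Fedorov, Phys. Rev. E **97**, 052204 (2018); arXiv:1804.09775.

[6] M. J. Ablowitz and H. Segur, J. Math. Phys. **16**, 1054 (1975).

[7] G. Biondini and G. Hwang, J. Phys. A **42**, 205207 (2009).

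[8] H.-H. Chen and C.-S. Liu, Phys. Rev. Lett. **37**, 693 (1976).

[9] V. Vaibhav, arXiv:1708.01509.

[10] V. Aref, arXiv:1812.02048.

[11] M. Desaix, D. Anderson, and M. Lisak, Phys. Lett. A **372**, 2386 (2008).

[12] K. Hirota and J. Wittsten, "Complex eigenvalue splitting for the Dirac operator," arXiv:1909.08739.

[13] N. N. Rosanov and N. V. Vysotina, JETP Lett. **100**, 508 (2014).

[14] A. Benseghir *et al.*, "Matter wave soliton bouncer," arXiv:1406.6777.

[15] B. L. G. Jonsson, J. Fröhlich, S. Gustafson, and I. M. Sigal, arXiv:math-ph/0503009.

[16] D. Bambusi and A. Maspero, arXiv:1503.08608.

[17] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[18] T. Mizumachi and D. Pelinovsky, Int. Math. Res. Not. **2012**, 2034 (2012).

[19] Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[20] Y. Tsutsumi, Funkcial. Ekvac. **30**, 115 (1987).

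[21] M. Borghese, R. Jenkins, and K. D. T.-R. McLaughlin, Ann. Inst. H. Poincaré C **35**, 887 (2018).
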